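\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pa}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Shortest Path Theorem\\ for Network Investment Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a network investment game, providers buy bandwidth on the edges of a graph and share the payments of users who route selfishly. For series-parallel graphs, Schmand, Schr\"oder and Skopalik proved that in equilibrium every provider invests along shortest paths, and that a provider whose rivals do so loses nothing by doing the same. We give a short proof of both statements. It rests on the classical minimum formula for effective conductance and on one kind of deviation, and it needs no induction over the graph and no derivatives. The proof is valid for every directed graph, which answers a question of the same authors.
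\end{abstract}

\section{Introduction}
A task in the cloud typically needs several services, and each of them is billed by the time it takes. A provider who adds bandwidth to a service obtains a larger share of its revenue, but also makes it cheaper and draws users away from other services. It is therefore not obvious that competing providers put their bandwidth where it is most useful.

Schmand, Schr\"oder and Skopalik~\cite{SSS} introduced network investment games to study this question. Services are the edges of a graph, and a task needs the services on some source-sink path. The providers move first and may each buy bandwidth on any edges they like. The users then form a Wardrop equilibrium~\cite{Wardrop} with elastic demand, and the payments on an edge are divided in proportion to the investments in it. The main theorem of~\cite{SSS} says that, if the graph is series-parallel, each provider's equilibrium investment is a combination of paths with the fewest edges, and that only deviations of this form have to be checked. This reduces a strategy to one number.

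\subsection{Contribution}
We give a simpler proof of both parts of this theorem, stated below as Theorem~\ref{thm:main}. The proof in~\cite{SSS} is an induction over the series-parallel decomposition, preceded by a second induction which shows that the users' price is linear in the demand. Its parallel step computes the Wardrop flow explicitly. Its series step differentiates the profit along a curve of constant demand for the first part, and verifies an identity between rational functions for the second.

We do not decompose the graph. The demand depends on the investments only through their \emph{conductance}, which is a minimum of linear functions of the bandwidths, and shortest paths are the cheapest way to buy conductance. This gives the second part in two lines of inequalities. For the first part, a provider replaces her whole investment by a multiple of a vector $a$, scaled so that the conductance stays the same. Taking $a$ on a single path shows that the total investment consists of shortest paths. Taking $a$ equal to the total investment then shows the same for each provider.

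The argument uses three auxiliary statements, each proved in a few lines in the appendix. Apart from elementary analysis, we only rely on the existence of Wardrop flows and on flow decomposition. The conclusion of~\cite{SSS} asks whether providers still invest only in shortest paths on graphs that are not series-parallel, such as the Braess graph. Our proof shows that they do.

\subsection{Related work}
The model and the series-parallel case of Theorem~\ref{thm:main} are due to~\cite{SSS}. We know of no other proof, and of no earlier treatment of general graphs. We keep two ideas of that paper: deviations that preserve the demand make the reservation function irrelevant, and a provider who can gain is found by summing shares over all providers.

Our formula for conductance is the directed form of Duffin's extremal length of a network~\cite{Duffin}. Albin et al.~\cite{ABPPW,ACFP} study it under the name of modulus, including its continuous and concave dependence on the edge weights. The proof of Proposition~\ref{prop:flow} is the standard argument behind Beurling's criterion, and the inequality in Lemma~\ref{lem:cheap} is the usual estimate by a constant test vector. Both appear for unweighted undirected graphs in~\cite{ADGP}.

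The role of shortest paths is well known when a single planner buys all the bandwidth, see Marcotte~\cite{Marcotte} and Gairing, Harks and Klimm~\cite{GHK}. For electrical networks, Ghosh, Boyd and Saberi~\cite{GBS} study the optimal allocation of conductances, and Chan et al.~\cite{CLSWZ} show that an optimal design for one source and sink has the same ratio of flow to conductance on all fractionally bought edges. We therefore claim no novelty for Proposition~\ref{prop:flow} or Lemma~\ref{lem:cheap}. Our contribution is the treatment of competing providers in Lemma~\ref{lem:dev} and in the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
We use the model of~\cite{SSS}, without the restriction on the graph. A \emph{network investment game} consists of a finite directed graph $G=(V,E)$ with distinct vertices $s$ and $t$, a finite set $N$ of providers, and a non-increasing reservation function $u:\R_+\to\R_+$. The set $\Pa$ of simple $s$-$t$ paths is assumed to be non-empty. Let $k$ be the least number of edges of such a path, and let $\Pa^*$ be the set of \emph{shortest paths}, that is, those with $k$ edges.

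\textbf{Investments.}
A strategy of provider $i$ is a vector $b_i\in\R_+^E$. For a profile $b=(b_i)_{i\in N}$, we write $B=\sum_{i\in N}b_i$ for the total investment. The cost of a bandwidth vector $a\in\R_+^E$ is $\norm a=\sum_{e\in E}a_e$.

\textbf{Flows.}
A flow $f\in\R_+^{\Pa}$ has value $|f|=\sum_P f_P$ and edge loads $f_e=\sum_{P\ni e}f_P$. Under bandwidths $a$, edge $e$ has price $f_e/a_e$ if $a_e>0$ and price $\infty$ otherwise. Prices add up along paths. We call $f$ a \emph{Wardrop flow} for $a$ if all paths with $f_P>0$ have the same finite price, the \emph{path price}, and no path is cheaper. If $a$ is positive on all edges of some path, then Wardrop flows of every value $d$ exist~\cite{BMW}. We denote their path price by $c_a(d)$, with $c_a(0)=0$. Proposition~\ref{prop:flow} will show that this price and the edge loads are determined by $a$ and $d$.

The users answer a profile $b$ with a Wardrop flow $f$ for $B$ whose value, the \emph{demand}, is
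\[|f|=\inf\{d\in\R_+\mid u(d)\le c_B(d)\}.\]
If every path contains an edge with $B_e=0$, the demand is $0$.

\textbf{Profits.}
With this flow $f$, provider $i$ earns
\[\pi_i(b)=\sum_{e:\,B_e>0}b_{i,e}\left(\frac{f_e}{B_e}\right)^2-\norm{b_i}.\]
The profile $b$ is a \emph{subgame perfect Nash equilibrium}, or \emph{equilibrium} for short, if $\pi_i(b)\ge\pi_i(b_i',b_{-i})$ for all $i\in N$ and all $b_i'\in\R_+^E$.

\textbf{Conductance.}
Call $x\in\R_+^E$ \emph{admissible} if $\sum_{e\in P}x_e\ge1$ for all $P\in\Pa$. For $a\in\R_+^E$, put
\[Q(a,x)=\sum_{e\in E}a_ex_e^2\qquad\text{and}\qquad C(a)=\min_{x\text{ admissible}}Q(a,x).\]
We call $C(a)$ the \emph{conductance} of $a$, and we call the minimizers \emph{$a$-optimal}. Lowering entries that exceed $1$ to $1$ preserves admissibility, so it suffices to minimize over the compact set of admissible vectors in $[0,1]^E$. Hence the minimum is attained and $C$ is continuous. As $Q$ is linear in $a$ with non-negative coefficients, $C$ is non-decreasing and $C(\lambda a)=\lambda C(a)$ for $\lambda\ge0$.

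If $a$ is positive on a path $P$ and $x$ is admissible, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_{e\in P}a_ex_e^2\ \ge\ \Bigl(\sum_{e\in P}\frac1{a_e}\Bigr)^{-1},
\end{equation}
and so $C(a)>0$. If there is no such path, the indicator vector of $\{e\mid a_e=0\}$ is admissible and $C(a)=0$.

The following proposition, proved in the appendix, identifies the optimal vectors with the edge prices, measured as fractions of the path price.

\begin{proposition}\label{prop:flow}
Let $C(a)>0$, and let $f$ be a Wardrop flow for $a$ with $|f|>0$ and path price $p$. Then $|f|=p\,C(a)$, and $f_e=p\,a_ex_e$ for every $a$-optimal $x$ and every edge $e$. In particular, all $a$-optimal vectors agree on the edges with $a_e>0$.
\end{proposition}

Thus $c_B(d)=d/C(B)$ whenever $C(B)>0$. We set $p=0$ if the demand is $0$. In all cases, \emph{the demand and the path price $p$ depend on the profile only through $C(B)$}, and
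\begin{equation}\label{eq:profit}
\pi_i(b)=p^2\,Q(b_i,x)-\norm{b_i}\qquad\text{for every $B$-optimal }x.
\end{equation}

\section{Characterization of Equilibria}
This section proves the theorem of~\cite{SSS} for all directed graphs. Write $\mathbf 1_P\in\R_+^E$ for the indicator vector of a path $P$.

\begin{definition}
A vector $a\in\R_+^E$ is a \emph{shortest path strategy} if $a=\sum_{P\in\Pa^*}\alpha_P\mathbf 1_P$ for some numbers $\alpha_P\ge0$.
\end{definition}

\begin{theorem}\label{thm:main}
In every network investment game the following holds.
\begin{enumerate}
\item[(i)] If $b$ is an equilibrium, then every $b_i$ is a shortest path strategy.
\item[(ii)] Fix $i\in N$, and let $b$ be any profile in which $b_j$ is a shortest path strategy for all $j\ne i$. Then there is a shortest path strategy $b_i'$ such that $(b_i',b_{-i})$ has the same demand as $b$ and $\pi_i(b_i',b_{-i})\ge\pi_i(b)$.
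\end{enumerate}
\end{theorem}

We use two lemmas, whose proofs are in the appendix. The first says that a given conductance is bought most cheaply on shortest paths. Let $\bar x$ be the admissible vector with all entries equal to $1/k$.

\begin{lemma}\label{lem:cheap}
Every $a\in\R_+^E$ satisfies $C(a)\le Q(a,\bar x)=\norm a/k^2$. Equality holds, that is, $\bar x$ is $a$-optimal, if and only if $a$ is a shortest path strategy.
\end{lemma}

The second records what a provider would earn by replacing her investment with a multiple $\lambda a$ that keeps the conductance unchanged.

\begin{lemma}\label{lem:dev}
Let $b$ be an equilibrium with path price $p$, let $x$ be $B$-optimal, and let $C(a)>0$. For each $i\in N$ there is a number $\lambda\ge Q(b_i,x)/Q(a,x)$ such that, with $B'=B-b_i+\lambda a$,
\[\pi_i(b)\ \ge\ \lambda\bigl(p^2\,Q(a,x')-\norm a\bigr)\qquad\text{for every $B'$-optimal }x'.\]
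\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Investing nothing yields profit $0$, so all equilibrium profits are non-negative. If the demand is $0$, this forces $b=0$ and we are done. Otherwise $p>0$ and $C(B)>0$, and by~\eqref{eq:profit} the total profit is
\[\Pi=p^2\,C(B)-\norm B\ge0.\]

\textbf{Step 1: The total investment.}
By compactness, we can choose a $B$-optimal vector $x$ whose largest entry $M$ is as small as possible. Put $\mu=\Pi/C(B)\ge0$ and $y_e=\sqrt{1+\mu x_e^2}\,/\,p$ for $e\in E$, so that
\begin{equation}\label{eq:y}
p^2\,Q(a,y)=\norm a+\mu\,Q(a,x)\qquad\text{for all }a\in\R_+^E.
\end{equation}
We claim that $y$ is $B$-optimal as well. Taking $a=B$ in~\eqref{eq:y} gives $Q(B,y)=C(B)$, so we only have to show that $y$ is admissible.

Suppose that $L=\sum_{e\in P}y_e<1$ for some $P\in\Pa$. Let $a_e=1/y_e$ on $P$ and $a_e=0$ elsewhere. By~\eqref{eq:cs} we have $C(a)\ge1/L>L=Q(a,y)$, so~\eqref{eq:y} gives $p^2C(a)-\norm a>\mu\,Q(a,x)\ge0$. Apply Lemma~\ref{lem:dev} to every provider, use $Q(a,x')\ge C(a)$, and add up. We obtain
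\[\Pi\ \ge\ \sum_{i\in N}\frac{Q(b_i,x)}{Q(a,x)}\bigl(p^2\,C(a)-\norm a\bigr)\ >\ \mu\,Q(B,x)\ =\ \Pi,\]
a contradiction. This proves the claim.

By the choice of $x$, the largest entry of $y$ is at least $M$, that is, $(p^2-\mu)M^2\le1$. Here $p^2-\mu=\norm B/C(B)$, and $M\ge1/k$ because $x$ is admissible. Hence $C(B)\ge\norm B/k^2$. By Lemma~\ref{lem:cheap}, $B$ is a shortest path strategy and $\bar x$ is $B$-optimal.

\textbf{Step 2: The individual investments.}
Let $b_i\ne0$. Evaluating~\eqref{eq:profit} at $\bar x$ shows that profits are proportional to costs, so $\pi_i(b)=\Pi\,\norm{b_i}/\norm B$. Apply Lemma~\ref{lem:dev} with $a=B$ and $x=\bar x$, and let $x'$ be $B'$-optimal. Then $\lambda\ge\norm{b_i}/\norm B>0$ and
\[\pi_i(b)\ \ge\ \lambda\bigl(p^2\,Q(B,x')-\norm B\bigr)\ \ge\ \lambda\,\Pi\ \ge\ \pi_i(b).\]
Equality holds throughout, so $x'$ is $B$-optimal. By Proposition~\ref{prop:flow}, $x'_e=1/k$ whenever $B_e>0$. Since $B'$ vanishes on all other edges, $C(B')=Q(B',x')=\norm{B'}/k^2$. By Lemma~\ref{lem:cheap}, $B'$ is a shortest path strategy too.

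Therefore the non-negative vector $b_i=(1+\lambda)B-B'$ satisfies flow conservation at every vertex other than $s$ and $t$. As $b_i\le B$, each edge in its support lies on a shortest path. Such an edge increases the distance from $s$ by one, and it neither enters $s$ nor leaves $t$. So $b_i$ is an acyclic $s$-$t$ flow. It decomposes into $s$-$t$ paths within its support, and each of these has $k$ edges.

\medskip
(ii) Let $w=\sum_{j\ne i}b_j$. This is a shortest path strategy, so Lemma~\ref{lem:cheap} gives
\[\norm w=k^2C(w)\le k^2C(B)\le\norm w+\norm{b_i}.\]
We can thus choose a multiple $b_i'$ of one shortest path with cost $\norm{b_i'}=k^2\bigl(C(B)-C(w)\bigr)$, and this cost is at most $\norm{b_i}$. By Lemma~\ref{lem:cheap} again, $\bar x$ is $(w+b_i')$-optimal and $C(w+b_i')=C(B)$. Hence the demand and the path price do not change. For a $B$-optimal $x$,
\[Q(b_i,x)=C(B)-Q(w,x)\le C(B)-C(w)=Q(b_i',\bar x),\]
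and~\eqref{eq:profit} yields $\pi_i(b)\le\pi_i(b_i',b_{-i})$.
\end{proof}

The reduction of~\cite{SSS} to one number per provider follows on every graph. Write $p(\gamma)$ for the path price at conductance $\gamma$. This function is determined by $u$ alone.

\begin{corollary}\label{cor:reduction}
A profile $b$ is an equilibrium if and only if every $b_i$ is a shortest path strategy and the costs $z_i=\norm{b_i}$ form a Nash equilibrium of the game with strategies $z_i\in\R_+$ and payoffs
\[z_i\left(\frac{p(\gamma)^2}{k^2}-1\right),\qquad\text{where }\gamma=\frac1{k^2}\sum_{j\in N}z_j.\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:cheap} and~\eqref{eq:profit}, these are the profits when all providers use shortest path strategies. By Theorem~\ref{thm:main}, no other profiles are equilibria and no other deviations have to be checked.
\end{proof}

The induction in~\cite{SSS} runs on a stronger form of part~(i). We did not need it, but a small change to Lemma~\ref{lem:dev}, given in the appendix, recovers it as well.

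\begin{remark}\label{rem:strong}
Part~(i) remains true if we only assume that no provider can increase her profit by a deviation that preserves the demand.
\end{remark}

\section{Conclusion}
The shortest path theorem for network investment games follows from writing conductance as a minimum of linear functions, and it does not depend on the graph being series-parallel. By Corollary~\ref{cor:reduction}, the existence of equilibria and their demands, costs and profits depend on the graph only through $k$.

Our proof uses that all users face one path price, so that a single scaling factor keeps the demand fixed. It also uses that bandwidth costs the same for all providers. We do not know what replaces the theorem when there are several source-sink pairs, or when the cost of an edge differs between providers.

\appendix
\section{Omitted Proofs}

\subsection*{Preliminaries}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
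Since $|f|>0$, we have $p>0$. Let $y_e=f_e/(p\,a_e)$ if $a_e>0$ and $y_e=1$ otherwise. By the Wardrop conditions, $y$ is admissible, its entries sum to $1$ on every path with $f_P>0$, and $f_e=p\,a_ey_e$ on every edge. For every admissible $x$,
\[p\sum_{e\in E}a_ey_ex_e=\sum_{P\in\Pa}f_P\sum_{e\in P}x_e\ \ge\ |f|,\]
with equality for $x=y$. Hence $Q(a,y)=|f|/p$, and expanding the square gives
\[0\ \le\ \sum_{e\in E}a_e(x_e-y_e)^2\ \le\ Q(a,x)-|f|/p.\]
So $C(a)=|f|/p$, and every $a$-optimal $x$ agrees with $y$ wherever $a_e>0$.
\end{proof}

\subsection*{Characterization of Equilibria}

\begin{proof}[Proof of Lemma~\ref{lem:cheap}]
The inequality holds because $\bar x$ is admissible. If $a=\sum_{P\in\Pa^*}\alpha_P\mathbf 1_P$ and $x$ is admissible, then~\eqref{eq:cs} with unit weights gives
\[Q(a,x)=\sum_{P\in\Pa^*}\alpha_P\sum_{e\in P}x_e^2\ \ge\ \sum_{P\in\Pa^*}\frac{\alpha_P}k=\frac{\norm a}{k^2}.\]
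Conversely, let $\bar x$ be $a$-optimal with $a\ne0$, so that $C(a)>0$. Take a Wardrop flow $f$ for $a$ of value $k\,C(a)$. By Proposition~\ref{prop:flow}, its path price is $k$ and $f_e=a_e$ for all $e$. Thus $a=\sum_Pf_P\mathbf 1_P$. Every used edge has price $1$, so every path with $f_P>0$ has $k$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
The function $\lambda\mapsto C(B-b_i+\lambda a)$ is continuous, is at most $C(B)$ at $\lambda=0$, and is at least $\lambda C(a)$. So there is a $\lambda\ge0$ with $C(B')=C(B)$. For this $\lambda$,
\[C(B)=C(B')\le Q(B',x)=C(B)-Q(b_i,x)+\lambda\,Q(a,x),\]
which is the stated lower bound, as $Q(a,x)\ge C(a)>0$. If provider $i$ deviates to $\lambda a$, the path price remains $p$. By~\eqref{eq:profit} she then earns $\lambda\bigl(p^2Q(a,x')-\norm a\bigr)$, and in an equilibrium this is at most $\pi_i(b)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. What follows is needed only for the remark.

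\begin{proof}[Proof of Remark~\ref{rem:strong}]
The demand is non-decreasing in the conductance. If it is $0$, withdrawing an investment therefore preserves it, and so $b=0$. If it is positive, the only deviation in the proof of~(i) that may change it is the one that gave $\Pi\ge0$.

To avoid that deviation, fix $\delta\in(0,1]$ with $\delta\norm B\le p^2C(B)$. In Lemma~\ref{lem:dev}, let provider $i$ deviate to $b_i'=(1-\delta)b_i+\delta\lambda a$ instead, where $\lambda\ge0$ is chosen so that $B'=B-\delta b_i+\delta\lambda a$ has conductance $C(B)$. The inequalities $Q(B,x)\le Q(B',x)$ and $Q(B',x')\le Q(B,x')$ give
\[\lambda\,Q(a,x)\ge Q(b_i,x)\qquad\text{and}\qquad Q(b_i,x')\ge\lambda\,Q(a,x').\]
By the second of these, $Q(b_i',x')\ge\lambda\,Q(a,x')$. Since the deviation is not profitable, \eqref{eq:profit} yields
\[\frac{p^2}{\delta}\,Q(b_i,x)-\norm{b_i}\ \ge\ \lambda\Bigl(\frac{p^2}{\delta}\,Q(a,x')-\norm a\Bigr).\]
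This is the conclusion of Lemma~\ref{lem:dev}, with $p^2$ replaced by $p^2/\delta$ both there and in~\eqref{eq:profit}. After this replacement, $\Pi\ge0$ holds by the choice of $\delta$. Steps~1 and~2 now apply unchanged, except that the final identity reads $\delta b_i=(1+\delta\lambda)B-B'$.
\end{proof}

\end{document}
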